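\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{On finiteness and torsion for non-isolated hypersurface singularities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

Let $f$ be a holomorphic germ whose singular locus $S$ has codimension $c$. We prove that its Brieskorn sheaf of degree $c+1$ has finitely generated stalks if and only if it is torsion-free. This happens exactly when $f$ is analytically trivial along $S$ at the general points of the components of largest dimension. For a singular curve, the hypothesis of Barlet's finiteness theorem is therefore necessary, and it implies his non-torsion condition and his Milnor formula. We also determine, for each value of $\dim S$, all the implications between triviality along a stratification, finiteness in all degrees and absence of torsion in all degrees.

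\bigskip
\noindent\textbf{Key words.} Non-isolated singularity, Brieskorn module, (a,b)-module, Milnor fibre, mixed Hodge module.

\bigskip
\noindent\textbf{Classification.} 32 S 25, 32 S 35, 32 S 40.

\section{Introduction}

Let $f:(\C^{n+1},0)\to(\C,0)$ be a non-constant germ, with singular locus $S=\{df=0\}$ of dimension $s$ and codimension $c$. Its Brieskorn sheaves $\cH^i$ are the cohomology sheaves of $((\Ker df)^\bullet,d)$ on $f^{-1}(0)$.

For $s=1$, Barlet [B.06] considers the hypothesis (HI): at each point of $S\setminus\{0\}$, some non-vanishing vector field kills $f$. His main theorem says that $\cH^{n+1}_0$ is then a regular pre-(a,b)-module, so that its torsion has finite dimension. Under a further condition (P) the torsion vanishes, and the $n$-th Betti number of the Milnor fibre is $\mu(f)+\nu(f)$. He proves (P) for plane curves and their suspensions, and leaves open whether (HI) implies (P).

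Our results are the following.
\begin{itemize}
\item[1)] For any $s\ge1$, finiteness of $\cH^{c+1}$, absence of torsion in $\cH^{c+1}$ and generic triviality of $f$ along $S$ are equivalent (Theorem \ref{main}).
\item[2)] For $s=1$, (HI) is necessary for Barlet's theorem and is equivalent to (P). His Milnor formula needs no other hypothesis (Corollary \ref{milnor}).
\item[3)] Taking all degrees together, triviality along a stratification excludes torsion for $s\le1$ and is necessary for finiteness for $s\le2$. Both bounds are optimal (Theorem \ref{all}).
\end{itemize}

Barlet and M. Saito [BS.07] extended the finiteness theorem to all $s$, assuming triviality along a stratification, and gave an example of infinite torsion. For $s=1$, without (HI), Barlet [B.07] proved finiteness for the sections supported at the origin of the formal Brieskorn sheaf. Van Straten [vS.87] proved the absence of torsion when $S$ is a complete intersection curve and the transversal type is $A_1$.

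The closest results concern \emph{homogeneous} polynomials with $s=1$. For these, the necessity of (HI) is due to Dimca and Saito [DS.12, Theorem 5.2], and the implication (HI) $\Rightarrow$ (P) to Saito [S.16, Theorems 2 and 3]. Like [S.16], we rely on vanishing cycles and duality. In the absence of a grading, we isolate a lifting property of mixed Hodge modules which survives the extensions given by the $V$-filtration.

\section{Brieskorn modules and Koszul cohomology.}

\subsection{Generalities.}

We work on a small neighbourhood $X$ of $0$, with $0\in S\subset f^{-1}(0)$. We write $J(f)$ for the Jacobian ideal, $\Ann(f)$ for the sheaf of vector fields killing $f$, and $F_x$ for the Milnor fibre at $x$. The operators on $\cH^i$ are $a[\omega]=[f\omega]$ and $b[d\eta]=[df\wedge\eta]$, where $\eta$ vanishes on $f^{-1}(0)$ if $i=1$.

\begin{thm}[{[BS.07, Theorems 1 and 2.3, Lemma 3.2]}]\label{BS}\leavevmode
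\begin{enumerate}[i)]
\item The $a$-torsion and the $b$-torsion of $\cH^i_x$ both equal the kernel of the map to the Gauss--Manin system. They are killed by a power of $b$, and vanish for $i=1$.
\item The quotient by the torsion is free of rank $\dim H^{i-1}(F_x,\C)$ over $\C\{a\}$ and over $\C\{\!\{b\}\!\}$. In the Gauss--Manin system, it is contained in $V^{>-1}$ and contains $V^{>\beta}$ for large $\beta$.
\item Adding a variable on which $f$ does not depend leaves the stalks $\cH^i_x$ unchanged.
\end{enumerate}
\end{thm}

Here $V^{>\beta}$ consists of the convergent expansions in the $t^\alpha(\log t)^k$ with $\alpha>\beta$.

We call $\cH^i_x$ \textbf{finite} if $\Ker b$ has finite dimension. By Theorem \ref{BS} and [B.06, Proposition 2.3.1], this means that $\cH^i_x$ is a pre-(a,b)-module, or again that it is finitely generated over $\C\{a\}$.

Let $K^i$ be the $i$-th cohomology sheaf of $(\Omega^\bullet,df\wedge)$. It is coherent, supported on $S$, and zero for $i<c$. The differential $d$ makes $K^\bullet$ a complex. The next lemma is a form of the known relation between this complex and the torsion (see [vS.87], [DS.12]).

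\begin{lemma}\label{sequence}
For $i\ge1$ there is an exact sequence
$$\cH^i_0\to H^i(K_0^\bullet,d)\to\cH^{i+1}_0\xrightarrow{\ b\ }\cH^{i+1}_0\to H^{i+1}(K_0^\bullet,d).$$
In particular $\cH^i_0$ is torsion-free for $i\le c$. Moreover
\begin{equation}\label{count}
\dim\Ker(d:K^c_0\to K_0^{c+1})=\dim\widetilde H^{c-1}(F_0,\C)+\dim\Ker(b\,|\,\cH_0^{c+1}).
\end{equation}
\end{lemma}

\begin{proof}
The second arrow sends the class of $\omega$, where $df\wedge\omega=0$ and $d\omega=df\wedge\omega_1$, to $[d\omega_1]$. It is well defined, and its image is $\Ker b$ by the definition of $b$. If $[d\omega_1]=0$, then $\omega_1=\eta+d\zeta$ with $df\wedge\eta=0$, so $\omega+df\wedge\zeta$ is closed. If a closed $(i+1)$-form equals $df\wedge\zeta+d\eta$ with $df\wedge\eta=0$, its class is $b[d\zeta]$. This proves exactness.

The kernel of $\cH_0^c\to K_0^c$ is thus $b\cH_0^c$ for $c\ge2$. For $c=1$ it consists of the closed forms $\zeta\,df$, and equals $b\cH^1_0\oplus\C\,df$. Theorem \ref{BS} now gives \eqref{count}.
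\end{proof}

\subsection{Vector fields vanishing on the singular locus.}

\begin{lemma}\label{trace}
If $\xi\in\Ann(f)_0$ vanishes on $S$, then $(\dv\xi)(0)=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume $(\dv\xi)(0)=1$. The semisimple part of $\xi$, acting on the completion $\widehat\cO_0$, is $\xi'=\sum\lambda_iz_i\partial_{z_i}$ in suitable formal coordinates, and $\sum\lambda_i=1$. Modulo each power of the maximal ideal, $\xi'$ is a polynomial in $\xi$ without constant term. So $\xi'f=0$, and the image of $\xi'$ lies in the radical of $J(f)\widehat\cO_0$. This radical therefore contains $z_i$ whenever $\lambda_i\ne0$.

Give $z_i$ the weight $w_i=\operatorname{Re}\lambda_i$. Let $p_j$ be obtained from $\partial f/\partial z_j$ by setting the variables of weight $\le0$ equal to zero. It is a weighted homogeneous polynomial of weight $-w_j$ without constant term, so it is zero unless $w_j<0$. By the first paragraph, the $p_j$ define a finite map germ on the space of the variables of positive weight. Some maximal minor of its Jacobian matrix is therefore non-zero. Its weight is at most $\sum_{w_j<0}|w_j|-\sum_{w_i>0}w_i=-1$, which is impossible.
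\end{proof}

\begin{prop}\label{infinite}
Suppose that $s\ge1$ and that all elements of $\Ann(f)_0$ vanish on an $s$-dimensional component $S'$ of $(S,0)$. Then $\cH^{c+1}_0$ is not finite.
\end{prop}

\begin{proof}
Let $\p\subset\cO_0$ be the ideal of $S'$, and $L\subset K^c_0$ the submodule killed by $\p$. We have $L_\p\ne0$, because $K^c_\p$ is non-zero of finite length. We first show that $dL$ maps to zero in $K^{c+1}_\p$.

Near a general point $x$ of $S'$ there are the canonical isomorphisms
$$K^c\simeq\mathcal Ext^c(\cO/J(f),\cO),\qquad \mathcal Hom(\cO_{S'},K^c)\simeq\mathcal Ext^c(\cO_{S'},\cO)\simeq\det N_{S'/X}.$$
The flow of $\xi\in\Ann(f)_0$ preserves $f$ and fixes $S'$ pointwise. So the Lie derivative along $\xi$ acts on this line bundle by multiplication by $\pm(\dv\xi)(x)$, which is zero by Lemma \ref{trace}. The contraction $\iota_\xi$ anticommutes with $df\wedge$, and $K^{c-1}=0$. Cartan's formula gives $\iota_\xi d\ell=0$ in $K^c_\p$ for all $\ell\in L$.

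Now an element of $K^{c+1}_\p$ killed by all the $\iota_\xi$ is zero. Indeed, choose linear coordinates such that the partial derivatives $f_1,\dots,f_c$ form a regular sequence in $\cO_\p$. The ring $A=\cO_\p/(f_1,\dots,f_c)$ is Artinian and Gorenstein, and $K^{c+j}_\p$ is the $j$-th Koszul cohomology of $(f_i)_{i>c}$ on $A$. Contraction with $\xi$ sends a $1$-cocycle $(e_i)_{i>c}$ to $\pm\sum_{i>c}\xi_ie_i$. Every relation $\sum_{i>c}\xi_if_i=0$ in $A$ lifts to $\Ann(f)_\p$. So if all contractions vanish, $f_i\mapsto e_i$ defines a linear map from an ideal of $A$ to $A$. As $A$ is self-injective, this map is multiplication by an element of $A$, and $(e_i)$ is a coboundary.

Choose $\varphi\notin\p$ killing the kernel of $K^{c+1}_0\to K^{c+1}_\p$. For $\ell\in L$ we get
$$d(\varphi^2\ell)=2\varphi\,d(\varphi\ell)-\varphi^2d\ell=0.$$
The space $\varphi^2L$ has infinite dimension, since its support is $S'$. We conclude by \eqref{count}.
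\end{proof}

\section{The finiteness and non-torsion theorem.}

\subsection{The hypothesis (HG).}

For $x\in S$, let $r(x)$ be the dimension of the space of values at $x$ of the fields in $\Ann(f)_x$. These fields are tangent to $S$, and the sets $\{r\le i\}$ are analytic. Generic triviality is the condition
\begin{itemize}
\item[(HG)] $r=s$ at the general point of each $s$-dimensional component of $(S,0)$.
\end{itemize}
For $s=1$ this is (HI). For larger $s$, it requires nothing along the smaller strata.

\begin{thm}\label{main}
Let $s\ge1$. The following conditions are equivalent, where $x$ runs over the points of $f^{-1}(0)$ near $0$.
\begin{enumerate}[1)]
\item The germ $f$ satisfies (HG).
\item For all $x$, if $\omega\in(\Ker df)^c_x$ and $d\omega$ is a section of $df\wedge\Omega^c$ outside an analytic set of dimension $<s$, then $d\omega\in df\wedge d\Omega_x^{c-1}$.
\item All the $\cH_x^{c+1}$ are torsion-free.
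\item All the $\cH_x^{c+1}$ are finite.
\end{enumerate}
For $s=1$, the equivalence also holds with 2), 3) and 4) required at $x=0$ only.
\end{thm}

For $s=1$ and $x=0$, condition 2) is Barlet's condition (P). The main point is 1) $\Rightarrow$ 2), which the next two subsections prepare.

\subsection{A lifting property of mixed Hodge modules.}

Let $Y\subset\C^s$ be a polydisc centred at $0$, with coordinate fields $\partial_1,\dots,\partial_s$. Let $D\subset Y$ be a hypersurface and $Y^*=Y\setminus D$. We use left $\cD$-modules with increasing exhaustive filtrations. A section is \emph{flat} if all the $\partial_i$ kill it.

\begin{defn}
A filtered $\cD_Y$-module $(\cN,F)$ is \textbf{horizontal} if each $F_p\cN$ is a $\cD$-submodule over $Y^*$. It has \textbf{property (L)} if, for every $p$, every $u\in\cN_0$ satisfying
\begin{equation}\tag{$*_p$}
\partial_iu\in F_p\cN,\qquad(\partial_iu)|_{Y^*}\in F_{p-1}\cN\qquad(1\le i\le s)
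\end{equation}
is the sum of a flat germ and an element of $F_{p-1}\cN_0$.
\end{defn}

\begin{lemma}\label{extension}
Let $0\to\cN'\to\cN\to\cN''\to0$ be a sequence of horizontal modules which is exact on each $F_p$, and which splits over $\cD_Y$ when the filtrations are forgotten. If $\cN'$ and $\cN''$ have property (L), so does $\cN$.
\end{lemma}

\begin{proof}
Let $u$ satisfy $(*_p)$. Its image is $v''+w''$, with $v''\in F_{p-1}$ and $w''$ flat. Lift $v''$ to $v\in F_{p-1}\cN_0$, and use the splitting to lift $w''$ to a flat germ $w$. Since $\cN$ is horizontal, $v$ satisfies $(*_p)$. Now apply (L) to $u-v-w\in\cN'_0$.
\end{proof}

We use the following facts on graded-polarizable mixed Hodge modules $(\cM,F)$ on complex manifolds, from [S.88, \S5] and [S.90, \S2].
\begin{itemize}
\item[(M1)] They form an abelian category whose morphisms are strict for $F$. Those supported on a closed submanifold are the direct images of mixed Hodge modules on it. Those which are $\cO$-coherent are variations of mixed Hodge structure.
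\item[(M2)] On $Y$, the module $\Gr^F\cM$ is Cohen--Macaulay of dimension $s$ over $\Gr^F\cD_Y$. The filtered dual $\cM^\vee$ is a mixed Hodge module, and $\Gr^F\cM^\vee$ is, functorially, the Cohen--Macaulay dual of $\Gr^F\cM$. We normalize the filtrations so that $\cO_Y=\Gr^F_0\cO_Y$ is self-dual.
\item[(M3)] The localization $\cM(*D)$ is a mixed Hodge module depending functorially on $\cM|_{Y^*}$, and $\cM\to\cM(*D)$ is a morphism. At smooth points of $D$ we have $F_0\cO_Y(*D)=\cO_Y(D)$.
\item[(M4)] The filtered direct image by a projective morphism is strict, and its cohomology modules are mixed Hodge modules.
\end{itemize}

\begin{prop}\label{hodge}
Every horizontal mixed Hodge module $\cM$ on $Y$ has property (L).
\end{prop}

\begin{proof}
Let $u$ satisfy $(*_p)$. It satisfies $(*_q)$ for all $q\ge p$, and subtracting a flat germ preserves these conditions. By descending induction it suffices to treat the case $u\in F_p\cM$. We shrink $Y$ so that $u$ is defined, and satisfies $(*_p)$, on $Y$.

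\emph{Step 1: a flat lift on $Y^*$.} On $Y^*$ the good filtration $F$ is stationary, so $\cM$ is a variation of mixed Hodge structure. Both of its filtrations are flat, and hence so is Deligne's bigrading [D.71]. The space $H$ of flat sections on $Y^*$ is thus a mixed Hodge structure. By $(*_p)$, the class $\bar u$ of $u$ is a flat section of $\Gr^F_p\cM|_{Y^*}$. The bigrading lifts it to an element $\sigma\in F_pH$.

By (M3), the transpose of $H\otimes\cO_{Y^*}\to\cM|_{Y^*}$ extends to a morphism of mixed Hodge modules
$$\rho:\cM^\vee\longrightarrow H^\vee\otimes\cO_Y(*D).$$

\emph{Step 2: $\langle\sigma,\rho(m)\rangle$ is holomorphic for every local section $m$ of $F_{-p}\cM^\vee$.} Since $\partial_iu\in F_p\cM$, the symbols of the $\partial_i$ kill $\bar u$ on all of $Y$. So $1\mapsto\bar u$ is a $\Gr^F\cD_Y$-linear map $\Gr^F\cO_Y\to\Gr^F\cM$ of degree $p$. By (M2) its dual gives an $\cO_Y$-linear map $\Gr^F_{-p}\cM^\vee\to\cO_Y$. On $Y^*$ the first map is induced by $1\mapsto\sigma$, so the second is the pairing with $\sigma$. The assertion follows.

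\emph{Step 3: removing the poles.} Let $z$ be a smooth point of $D$, with local equation $h$. By (M1), the image of $\cM^\vee$ in $H^\vee\otimes(\cO_Y(*D)/\cO_Y)$ is, near $z$, of the form $H_z\otimes(\cO_Y(*D)/\cO_Y)$ for a mixed Hodge substructure $H_z\subset H^\vee$. If $v\in F_{-p}H_z$, strictness gives $m\in F_{-p}\cM^\vee_z$ such that $\rho(m)-v\otimes h^{-1}$ is holomorphic. Step 2 forces $\langle\sigma,v\rangle=0$.

Put $H'=\sum_zH_z$. Morphisms of mixed Hodge structures are strict, so
$$H'\cap F_{-p}H^\vee=\sum_zF_{-p}H_z.$$
Thus $\sigma$ lies in the orthogonal of $H'\cap F_{-p}H^\vee$, which is $(H')^\perp+F_{p-1}H$. Choose $\sigma_0\in(H')^\perp$ with $\sigma-\sigma_0\in F_{p-1}H$.

\emph{Step 4: conclusion.} For any local section $m$ of $\cM^\vee$, the function $\langle\sigma_0,\rho(m)\rangle$ has no pole at the smooth points of $D$, and is therefore holomorphic. This defines a $\cD_Y$-linear map $\cM^\vee\to\cO_Y$. Its dual is a flat section $u_0$ of $\cM$ on $Y$ extending $\sigma_0$.

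The germ $v=u-u_0$ satisfies $\partial_iv\in F_p$ and $v|_{Y^*}\in F_{p-1}$. Suppose $v\in F_q$ with $q\ge p$. Its class in $\Gr^F_q\cM$ is supported on $D$ and killed by the symbols of the $\partial_i$. It generates a submodule of dimension $<s$, so it is zero by (M2). Hence $v\in F_{p-1}$.
\end{proof}

\subsection{The $\cD$-module $\overline\cB=\cB/V^1\cB$.}

Let $\cB=\cO_X[\partial_t]$ be the direct image of $\cO_X$ by the graph of $f$, filtered by the degree in $\partial_t$. The differential of its de Rham complex on $X$ is
$$\nabla(\omega\,\partial_t^k)=d\omega\,\partial_t^k-df\wedge\omega\,\partial_t^{k+1},$$
and $t$ acts on $\Gr^F\cB$ as multiplication by $f$. For a filtered $\cD_X$-module $\cM$ we put
$$F_p\DR(\cM)^j=\Omega^j\otimes F_{p+j-c}\cM,\qquad0\le j\le n+1.$$
For $p\ge c$, the complex $\Gr^F_p\DR(\cB)$ is the Koszul complex of $df$.

We index the Kashiwara--Malgrange filtration of $\cB$ so that $\partial_tt-\alpha$ is nilpotent on $\Gr_V^\alpha\cB$. By [S.88, \S\S3.2, 5] and [S.90, \S2]:
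\begin{itemize}
\item[(V1)] $F$ induces a good filtration on each $\cD_X$-module $\Gr_V^\alpha\cB$.
\item[(V2)] The map $t:F_pV^\alpha\cB\to F_pV^{\alpha+1}\cB$ is bijective for $\alpha>0$, and the map $\partial_t:F_p\Gr_V^{\alpha+1}\cB\to F_{p+1}\Gr_V^\alpha\cB$ is bijective for $\alpha<0$.
\item[(V3)] Up to shifts of $F$ on the summands, $\bigoplus_{0\le\alpha<1}\Gr_V^\alpha\cB$ is the mixed Hodge module of vanishing cycles. It is supported on $S$.
\end{itemize}
In particular $\overline\cB=\cB/V^1\cB$ is supported on $S$.

\begin{lemma}\label{stable}
There is $p_0\ge c$ such that $\Gr^F_p\DR(\cB)_0\to\Gr^F_p\DR(\overline\cB)_0$ is a quasi-isomorphism for all $p\ge p_0$.
\end{lemma}

\begin{proof}
The kernel $C_p=\Gr^F_p\DR(V^1\cB)_0$ is a complex of finitely generated $\cO_0$-modules. By (V2) there is an exact sequence
$$0\to C_p\xrightarrow{\ f\ }C_p\to\Gr_p^F\DR(V^1\cB/V^2\cB)_0\to0.$$
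The last complex is acyclic for large $p$, since the filtration of $V^1\cB/V^2\cB$ is good. By Nakayama's lemma $C_p$ is then acyclic.
\end{proof}

Take $X=Y\times W$, with coordinates $(y_1,\dots,y_s,z_1,\dots,z_c)$, such that the projection $\pi:X\to Y$ is finite on $S$ and $S\cap\pi^{-1}(0)=\{0\}$. For $\cM$ supported on $S$, put
$$\pi_+\cM=\pi_*\Big(\cM\big/\sum_j\partial_{z_j}\cM\Big),$$
filtered by the images of the $F_p\cM$. Under (HG), the set of points of $S$ where $\Ann(f)\to\pi^*T_Y$ is not onto is analytic of dimension $<s$. Let $D$ be any hypersurface containing its image.

\begin{prop}\label{direct}
Assume (HG). Then $\cN=\pi_+\overline\cB$ is horizontal and has property (L). For each $p$, the natural map
\begin{equation}\label{push}
F_p\DR(\overline\cB)_0\longrightarrow\big[F_p\cN\to\Omega^1_Y\otimes F_{p+1}\cN\to\cdots\big]_0
\end{equation}
is a quasi-isomorphism, the second complex starting in degree $c$.
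\end{prop}

\begin{proof}
Near each point of $S$ above $Y^*$ there are fields $\xi_i=\partial_{y_i}+\sum_jh_{ij}\partial_{z_j}$ killing $f$. They preserve each $F_pV^\alpha\cB$, and
$$\partial_{y_i}m=\xi_im+\sum_j\frac{\partial h_{ij}}{\partial z_j}\,m-\sum_j\partial_{z_j}(h_{ij}m).$$
So $\cN$, the $\pi_+V^\alpha\overline\cB$ and the $\pi_+\Gr_V^\alpha\overline\cB$ are horizontal.

Extend the module of (V3) by zero to $Y\times\mathbb P^c$ and apply (M4). Since $\pi$ is finite on its support, the direct image has only one cohomology module. Together with (V2), this gives the following for $\cM=\Gr_V^\alpha\cB$, $\alpha<1$. Each step of the filtration of the de Rham complex of $\cM$ in the variables $z$ has cohomology in degree $c$ only, and this cohomology injects into $\cM/\sum_j\partial_{z_j}\cM$. Moreover $\pi_+\cM$ is, up to a shift, a filtered direct summand of a horizontal mixed Hodge module. It has property (L) by Proposition \ref{hodge}.

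The assertion on the de Rham complex passes to filtered extensions and increasing unions, hence to the $V^\alpha\overline\cB$ and to $\overline\cB$. This proves that \eqref{push} is a quasi-isomorphism. It also shows that
$$0\to\pi_+V^{>\alpha}\overline\cB\to\pi_+V^\alpha\overline\cB\to\pi_+\Gr_V^\alpha\overline\cB\to0$$
is exact on each $F_p$. The generalized eigenspaces of $\partial_tt$ split this sequence over $\cD_Y$. There are finitely many jumps of $V$ in $[\alpha,1)$, so Lemma \ref{extension} gives (L) for each $\pi_+V^\alpha\overline\cB$, and hence for their union $\cN$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\emph{1) $\Rightarrow$ 2).} If $\dim_xS<s$, then $K^c_x=0$ and the assertion is clear. Otherwise (HG) holds at $x$, so we may take $x=0$. Let $\omega$ be as in 2). Enlarge $D$ so that $d\omega$ is a section of $df\wedge\Omega^c$ along $S\cap\pi^{-1}(Y^*)$. Choose $k\ge1$ such that $b^{k-1}$ kills the torsion of $\cH_0^{c+1}$, and choose $p\ge p_0+k$.

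Let $u\in F_p\cN_0$ be the image of $\omega\,\partial_t^p$. As $\nabla(\omega\,\partial_t^p)=d\omega\,\partial_t^p$, we have $\partial_iu\in F_p\cN$. Near the points of $S$ above $Y^*$, write $d\omega=df\wedge\eta$. Then
$$\nabla(\omega\,\partial_t^p+\eta\,\partial_t^{p-1})=d\eta\,\partial_t^{p-1}.$$
Since $\cN$ is horizontal, it follows that $\partial_iu\in F_{p-1}\cN$ on $Y^*$. By property (L), $u$ is congruent modulo $F_{p-1}$ to a flat germ.

By \eqref{push}, the class of $\omega\,\partial_t^p$ in $H^c\Gr_p^F\DR(\overline\cB)_0$ therefore lifts to $H^cF_p\DR(\overline\cB)_0$. By Lemma \ref{stable}, the quotients $F_p/F_{p-k-1}$ of $\DR(\cB)_0$ and $\DR(\overline\cB)_0$ are quasi-isomorphic. So the class of $\omega$ in $K^c_0$ lifts to a cocycle $\sum_{i=0}^k\omega_i\partial_t^{p-i}$ of the first quotient. Explicitly,
$$\omega_0-\omega\in df\wedge\Omega_0^{c-1},\qquad d\omega_i=df\wedge\omega_{i+1}\quad(0\le i<k).$$

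Each $d\omega_i$ is killed by $df\wedge$. In $\cH^{c+1}_0$ we have $[d\omega_0]=0$ and $b[d\omega_{i+1}]=[d\omega_i]$. Thus $[d\omega_k]$ is a torsion element, and $[d\omega_1]=b^{k-1}[d\omega_k]=0$. This means that $\omega_1\in(\Ker df)^c_0+d\Omega_0^{c-1}$. Hence $d\omega_0=df\wedge\omega_1$ lies in $df\wedge d\Omega_0^{c-1}$, and so does $d\omega$.

\emph{2) $\Rightarrow$ 3), at a given point.} If $b[d\eta]=0$, then $df\wedge\eta=d\omega$ with $df\wedge\omega=0$. By 2) we can write $df\wedge\eta=df\wedge d\zeta$. So $[d\eta]=[d(\eta-d\zeta)]=0$.

\emph{3) $\Rightarrow$ 4)} is clear.

\emph{4) $\Rightarrow$ 1).} Suppose that (HG) fails along a component $S'$. If $s=1$, then $\Ann(f)_0$ vanishes on $S'$, and $\cH_0^{c+1}$ is not finite by Proposition \ref{infinite}.

In general, take $x\in S'$ near which $S$ is smooth and $r$ has a constant value $r_0<s$. Straightening $r_0$ non-vanishing fields in succession, we write $f$ near $x$ as a function $g$ of $n+1-r_0$ variables. The singular locus of $g$ has codimension $c$ and dimension $s-r_0\ge1$, and $\Ann(g)$ vanishes on it. By Proposition \ref{infinite} and Theorem \ref{BS} iii), $\cH_x^{c+1}$ is not finite. \qed

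\subsection{Formulae for the Betti numbers.}

For $s\le1$, let $\widehat J(f)\subset\cO_0$ be the ideal of germs lying in $J(f)$ outside the origin. The invariants of [B.06] are
$$\mu(f)=\dim\widehat J(f)/J(f)_0,\qquad\nu(f)=\dim\cO_0\big/\big(\widehat J(f)+\dv\Ann(f)_0\big).$$

\begin{cor}\label{milnor}
Under (HG),
$$\dim\widetilde H^{c-1}(F_0,\C)=\dim\Ker(d:K^c_0\to K_0^{c+1}).$$
If moreover $s\le1$, then $\widehat J(f)/J(f)_0$ injects into $\cH_0^{n+1}/b\cH_0^{n+1}$, and
$$\dim H^n(F_0,\C)=\mu(f)+\nu(f).$$
\end{cor}

\begin{proof}
The case $s=0$ is classical. The first formula follows from \eqref{count}. Let $s=1$. A volume form identifies $\cH_0^{n+1}/b\cH_0^{n+1}$ with $\cO_0/(J(f)_0+\dv\Ann(f)_0)$. As there is no torsion, this space has dimension $\dim H^n(F_0,\C)$. Condition 2) of the theorem gives $\widehat J(f)\cap\dv\Ann(f)_0\subset J(f)_0$. The injectivity and the second formula follow.
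\end{proof}

\section{The other degrees.}

\subsection{Three conditions.}

Consider the following conditions, each required in some neighbourhood of $0$.
\begin{itemize}
\item[(C)] Triviality along a stratification: $\dim\{x\in S:r(x)\le i\}\le i$ for all $i\ge0$.
\item[(F)] All the $\cH^i_x$ are finite.
\item[(T)] All the $\cH^i_x$ are torsion-free.
\end{itemize}
Clearly (T) implies (F), and (C) implies (F) by [BS.07, Theorem 3.3]. The next theorem decides every other implication, for every $s$.

\begin{thm}\label{all}\leavevmode
\begin{enumerate}[1)]
\item For $s\le1$, the three conditions are equivalent.
\item For $s=2$, (F) is equivalent to (C).
\item For each $s\ge2$, some reduced germ satisfies (C) and has torsion in $\cH_0^{c+2}$.
\item For each $s\ge3$, some reduced germ satisfies (T) and not (C).
\end{enumerate}
\end{thm}

Assertion 1) follows from Lemma \ref{sequence} and Theorem \ref{main}. Assertion 3) shows that the non-torsion statement of Theorem \ref{main} cannot be extended to the next degree. By Theorem \ref{BS} iii), it suffices to prove 3) for $s=2$ and 4) for $s=3$.

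\subsection{Singular loci of dimension 2.}

Assume (F) and $s=2$. By Theorem \ref{main}, the set $\{r\le1\}$ has dimension at most $1$. We suppose that $r=0$ along a curve $\Gamma$ and seek a contradiction.

Choose a Whitney stratification of $f^{-1}(0)$ which is compatible with $S$ and $\Gamma$ and satisfies Thom's condition $a_f$ [H.77]. Move the origin to a general point of $\Gamma$. We may then assume that:
\begin{itemize}
\item $\Gamma$ is a stratum, and is the $y$-axis in coordinates $(y,z_1,\dots,z_n)$;
\item $S\setminus\Gamma$ is empty or smooth of dimension $2$, with $r=2$ on it;
\item for small $y_0$, the function $y-y_0$ is not a zero divisor in $(\cO/J(f))_{(y_0,0)}$.
\end{itemize}
Let $g_y$ and $\theta_y$ be the germs of $f(y,\cdot)$ and $\partial_yf(y,\cdot)$ at $z=0$. Let $E_y$ be the Brieskorn module of degree $n$ of $g_y$.

\medskip
\emph{Step 1: for small $y$, the module $E_y$ is torsion-free and $[\theta_y\,dz]\notin bE_y$.} Near $0$, the hyperplanes $y=\text{const}$ are transverse to the strata and to the smooth fibres of $f$. So the singular locus of $g_y$ is a slice of $S$. At each point of $S\setminus\Gamma$, the sheaf $\Ann(f)$ contains a field transverse to these hyperplanes and a non-vanishing field tangent to them. Consequently $\theta_y\in\widehat J(g_y)$, and $g_y$ satisfies (HI) or has an isolated singularity.

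By Theorem \ref{main} and Corollary \ref{milnor}, it remains to see that $\theta_{y_0}\notin J(g_{y_0})$. Otherwise $\partial_yf\equiv(y-y_0)h$ modulo $J_z=(\partial_{z_1}f,\dots,\partial_{z_n}f)$, for some germ $h$ at $(y_0,0)$. The third assumption gives $h\in J(f)$. So $\partial_yf\in J_z$ by Nakayama's lemma, contrary to $r(y_0,0)=0$.

\medskip
\emph{Step 2: periods.} Since $\Gamma$ is a stratum, the homology groups of the Milnor fibres of the $g_y$ form a local system for small $y$ and small $t\ne0$. For $h\in\cO_0$, let $I(h)(y,t)$ be the vector of integrals of $h\,dz/d_zf$ over a horizontal basis of $(n-1)$-cycles, as in [M.74]. It is holomorphic, and multivalued in $t$. It has an expansion in the $t^\alpha(\log t)^k$ with coefficients holomorphic in $y$, and $\alpha>-1$ by Theorem \ref{BS}.

An element of $E_y$ is determined by its periods, and $b$ acts on them as the primitive $\partial_t^{-1}$ without constant term. Differentiating the integral of a relative primitive of $h\,dz$ gives the usual formulae
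$$I(h\,\partial_{z_j}f)=\partial_t^{-1}I(\partial_{z_j}h),\qquad I(h\,\partial_yf)=\partial_t^{-1}\big(I(\partial_yh)-\partial_yI(h)\big).$$
In particular
\begin{equation}\label{periods}
I(\dv\xi)=\partial_yI(\xi y)\quad\text{for }\xi\in\Ann(f)_0,\qquad I(\partial_yf)=-\partial_t^{-1}\partial_yI(1).
\end{equation}
By Theorem \ref{BS}, some integer $\beta\ge0$ satisfies $V^{>\beta}\subset E_y$ for uncountably many $y$. Moving the origin along $\Gamma$, we may assume that these values accumulate at $0$.

\medskip
\emph{Step 3: counting ranks.} Let $\bar I$ be obtained from $I$ by keeping the terms with $\alpha\le\beta$. Then $\Lambda=\bar I(\cO_0)$ and $\Lambda'=\{v\in\Lambda:\partial_yv\in\Lambda\}$ are free $\C\{y\}$-modules of finite rank. By \eqref{periods}, $\bar I$ induces a surjection
$$\cH_0^{n+1}\big/a^{\beta+1}\cH_0^{n+1}\longrightarrow\Lambda/\partial_y\Lambda'.$$
The target thus has finite dimension. Since $\partial_y(y^{k+1}\Lambda')\subset y^k\Lambda$, this dimension is at least $k\operatorname{rk}\Lambda-(k+1)\operatorname{rk}\Lambda'$ for every $k$. So the two ranks are equal, and $y^k\partial_y\bar I(1)\in\Lambda$ for some $k$.

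Take a small $y_0\ne0$ with $V^{>\beta}\subset E_{y_0}$. Then $(\partial_yI(1))(y_0,\cdot)$ is the period vector of an element of $E_{y_0}$. By \eqref{periods} we get $[\theta_{y_0}dz]\in bE_{y_0}$, which contradicts Step 1. This proves 2). \qed

\subsection{An example of finite non-zero torsion.}

Let
$$f=z^{20}g,\qquad g=y^2+zx^3+x^4.$$
Here $S=\{z=0\}\cup\{x=y=0\}$, so $s=2$ and $c=1$. At the points of $S\setminus\{0\}$, the function is equivalent to $z^{20}$, $z^{20}x$ or $y^2+x^3$. So (C) holds. We show that the class of $\omega=dx\wedge dy\wedge dz$ in $\cH_0^3\simeq\cO_0/\dv\Ann(f)_0$ is non-zero and killed by $b$.

The field $e=x\partial_x+2y\partial_y+z\partial_z$ defines weights, and $ef=24f$. Suppose that $\delta$ is a field of weight $24$ with $\delta z=0$ and $\delta g=\kappa g$. Then $\delta-\frac\kappa{24}e$ kills $f$, and its divergence is $\dv\delta-\frac76\kappa$. Put
$$\delta_1=x(x+z)\partial_x+\tfrac12(4x+3z)y\partial_y,\qquad\text{so that}\quad\delta_1g=(4x+3z)g.$$
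Taking $\delta=x^jz^{23-j}\delta_1$ and $\delta=z^{20}yg\,\partial_y$, we find that $\dv\Ann(f)_0$ contains
$$(j-\tfrac23)x^{j+1}z^{23-j}+(j-1)x^jz^{24-j}\qquad\text{and}\qquad z^{20}(\tfrac23y^2+zx^3+x^4).$$
The cases $j=1,2,3$ show successively that it contains $x^2z^{22}$, $x^3z^{21}$ and $x^4z^{20}$. It then contains $y^2z^{20}$, and hence $f$. So
$$b[\omega]=\tfrac14[df\wedge\iota_e\omega]=6[f\omega]=0.$$

A field of weight $0$ killing $f$ is tangent to $z=0$, so it has the form
$$\xi=(\alpha x+\beta z)\partial_x+(\gamma y+q(x,z))\partial_y+\varepsilon z\partial_z,\qquad\xi g=-20\varepsilon g.$$
Comparing coefficients gives $q=0$, $\beta=0$ and $2\gamma=3\alpha+\varepsilon=4\alpha=-20\varepsilon$. Hence $\xi=0$. So all elements of $\dv\Ann(f)_0$ vanish at $0$, and $[\omega]\ne0$.

For a reduced example take $f+w^2$, which satisfies (C) with $s=c=2$. The same fields give $b[\omega\wedge dw]=6[f\omega\wedge dw]=0$. Suppose that $\xi+h\partial_w$ kills $f+w^2$, where $\xi w=0$. Then $\xi|_{w=0}$ kills $f$, and $h$ lies in the ideal generated by $J(f)$, so it vanishes to order at least $2$. The divergence again vanishes at $0$, and $[\omega\wedge dw]\ne0$. This proves 3). \qed

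\subsection{An example without torsion and without triviality.}

Near the point $x=y=0$, $\lambda=-1$ of $\C^5$, let
$$f=x_1q_1+x_2q_2,\qquad q_1=y_1(y_1^2+\lambda y_2^2),\qquad q_2=y_2(y_1^2+y_2^2).$$
The cubics $q_1,q_2$ are coprime, so $S=\{y=0\}$ and $s=3$. The discriminant of $f$ as a cubic in $y$ is
$$\Delta=-4\lambda^3x_1^4+(\lambda^2+18\lambda-27)x_1^2x_2^2-4x_2^4.$$
For $\lambda$ near $-1$ it has four distinct linear factors. Their cross-ratio is not constant, because $(\lambda^2+18\lambda-27)^2/\lambda^3$ is not.

The flow of a field in $\Ann(f)$ preserves the $\lambda$-axis, which is the locus of multiplicity $4$. It also preserves $S\cap\{\Delta=0\}$, the closure of the set of triple points with non-reduced tangent cone. At a point of the axis, the tangent cone of this surface consists of four planes through a line, with the above cross-ratio. So the flow fixes the axis pointwise, and (C) fails.

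At a point of $S$ with $x\ne0$, the function is equivalent to $y_1^3+y_2^3$ or to $y_2(y_1^2+vy_2^2)$, where $v$ is a coordinate. As a function of three variables the latter satisfies (HI). So there is no torsion at these points, by assertion 1) and Theorem \ref{BS} iii).

Now consider a point $P$ of the axis. Let $R$ be the ring of convergent power series in $\lambda-\lambda(P)$. The circle action with weights $-3$ on $x$, $1$ on $y$ and $0$ on $\lambda$ preserves $f$. By Cartan's formula, averaging over the circle is homotopic to the identity on $(K^\bullet_P,d)$. So its cohomology is that of the invariant part.

The partial derivatives $q_1,q_2$ form a regular sequence. Hence $K_P^\bullet$ is the cohomology, for $df\wedge$, of
$$\cO_P/(q_1,q_2)\otimes dx_1\wedge dx_2\wedge\textstyle\bigwedge^\bullet(dy_1,dy_2,d\lambda).$$
The ring $R[y]/(q_1,q_2)$ is free over $R$. Its top degree in $y$ is $4$, and in that degree it has a single generator $\tau$. Counting weights, the invariant part of this complex is $R\eta\oplus R\,d\lambda\wedge\eta$, where
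$$\eta=\tau\,dx_1\wedge dx_2\wedge dy_1\wedge dy_2.$$
Here $df\wedge\eta=0$, because $\tau\,\partial_\lambda f$ has degree $7$ in $y$.

So the invariant part of $(K_P^\bullet,d)$ is a complex $R\to R$ in degrees $4$ and $5$. By Leibniz's rule its differential is $\varphi\mapsto\varphi'+\gamma\varphi$ for some $\gamma\in R$, and this map is onto. Thus $H^i(K_P^\bullet,d)=0$ for $i\ne4$. By Lemma \ref{sequence}, $b$ is injective on $\cH^i_P$ for $i\ne5$ and surjective on $\cH^5_P$. By Theorem \ref{BS}, surjectivity forces $\cH^5_P=0$. So (T) holds, which proves 4). \qed

\section*{References}

\begin{itemize}
\item{[B.06]} D. Barlet: \emph{Sur certaines singularit\'es non isol\'ees d'hypersurfaces I.} Bull. Soc. Math. France 134 (2006), 173--200; arXiv:math/0505407.
\item{[B.07]} D. Barlet: \emph{Sur les fonctions \`a singularit\'e de dimension 1.} arXiv:0709.0459.
\item{[BS.07]} D. Barlet and M. Saito: \emph{Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities.} J. London Math. Soc. 76 (2007), 211--224.
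\item{[D.71]} P. Deligne: \emph{Th\'eorie de Hodge II.} Publ. Math. IHES 40 (1971), 5--57.
\item{[DS.12]} A. Dimca and M. Saito: \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities.} arXiv:1212.1081.
\item{[H.77]} H. Hironaka: \emph{Stratification and flatness.} In Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff (1977), 199--265.
\item{[M.74]} B. Malgrange: \emph{Int\'egrales asymptotiques et monodromie.} Ann. Sci. \'Ec. Norm. Sup. 7 (1974), 405--430.
\item{[S.88]} M. Saito: \emph{Modules de Hodge polarisables.} Publ. RIMS 24 (1988), 849--995.
\item{[S.90]} M. Saito: \emph{Mixed Hodge modules.} Publ. RIMS 26 (1990), 221--333.
\item{[S.16]} M. Saito: \emph{Bernstein--Sato polynomials for projective hypersurfaces with weighted homogeneous isolated singularities.} arXiv:1609.04801.
\item{[vS.87]} D. van Straten: \emph{On the Betti numbers of the Milnor fibre of a certain class of hypersurface singularities.} Lecture Notes in Math. 1273, Springer (1987), 203--220.
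\end{itemize}

\end{document}
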